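\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\eq#1{Eq.~(\ref{#1})}
\def\da{\dagger}
\def\ve{\varepsilon}
\def\wG{\widetilde{G}}
\def\Q{\mathcal{Q}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Local spectral density of a one-dimensional Bose gas with an impurity in the absence of a condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-dimensional bosons with weak contact repulsion and a static impurity are studied with no assumption on their phase coherence. The exact local Green's function is proved to coincide with the Bogoliubov--de Gennes one up to an error of order $\gamma^{1/4}$ times logarithms, where $\gamma$ is the interaction parameter. The error does not grow with the system size. The result thus holds in the thermodynamic limit, at zero and at nonzero temperature, and for any finite repulsive or attractive impurity coupling. The limiting local spectral density is obtained in closed form. At a strongly attractive impurity it is particle-hole symmetric and decays as $|\omega|^{-3/2}$ over a wide range of frequencies.
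\end{abstract}

\maketitle

\section{Introduction}

A single defect can change the spectrum of a one-dimensional quantum liquid qualitatively \cite{KaneFisher}. A local probe that injects or extracts particles sees this change through the local spectral density $n(x,\omega)$. This is $-1/\pi$ times the imaginary part of the time-ordered Green's function at coinciding points, with $\hbar\omega$ counted from the chemical potential $\mu$.

For weakly interacting bosons with a static impurity, Petkovi\'c \cite{Petkovic} obtained
\begin{align}\label{old}
n(x,\omega)=2n_0\,\phi^2(x/\xi)\,\delta(\omega)+\frac1v\,I\!\left(\frac x\xi,\frac{\hbar\omega}{\mu}\right).
\end{align}
Here $n_0$ is the density, $\xi$ the healing length, $v$ the sound velocity, and $\phi$ the Gross--Pitaevskii profile. The function $I$ is built from Bogoliubov--de Gennes (BdG) modes. The derivation expands the field around a classical condensate and requires the system length $L$ to be well below the phase coherence length $\ell_\phi$. This condition fails in the thermodynamic limit, where there is no condensate \cite{Hohenberg}. It was argued in Ref.~\cite{Petkovic}, on physical grounds and by comparison with the homogeneous Luttinger liquid, that the second term of \eq{old} should survive there. Strong attraction was excluded because of the collapse of the bosons onto the impurity.

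Other approaches do not settle the question. Luttinger liquid theory \cite{Haldane,Cazalilla} is limited to low frequencies. The density-phase expansion \cite{MoraCastin} and the more recent calculation of the density around the impurity \cite{PR} are perturbative and do not bound the omitted terms. Proofs of Bogoliubov theory such as Refs.~\cite{Seiringer,DN,DNN} treat a condensed gas in a volume that is fixed or tied to the small parameter. Recent work in the thermodynamic limit \cite{Depletion} concerns static properties of the condensed three-dimensional gas. We know of no error bound, uniform in $L$, for a dynamical correlation function of the present model.

In this work we prove such a bound, \eq{main}. It establishes \eq{old} as the weak-coupling limit of the many-body problem for all $L\gg\xi\ln(1/\gamma)$, with no upper restriction on $L$. The impurity coupling may have either sign and any finite magnitude. The bound also covers several impurities, and periodic or irregular potentials, as long as the mean-field density stays bounded and away from zero. In addition, we reduce $I$ to a sum of two explicit squares and find a new regime at strong attraction.

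The proof replaces the classical condensate by the annihilation operator of a mode near the point of observation. The remainders in the equations of motion are then controlled by a local energy. We bound this energy, independently of $L$, by cutting the gas and joining it again with matched phases.

Section~\ref{model} defines the model, and Sec.~\ref{bdg} solves the BdG problem. The error bound is stated and derived in Sec.~\ref{lsd}. Section~\ref{attr} treats strong attraction, and Sec.~\ref{summary} summarizes the results and their limits. Four appendices prove the estimates used in Sec.~\ref{lsd}.

\section{Model}\label{model}

We consider bosons of mass $m$ with contact repulsion $g$, coupled with strength $G$ to an impurity. Lengths are measured in units of $\xi=\hbar/\sqrt{m\mu}$. Energies and the temperature $T$ are measured in units of $\mu$. With $X=x/\xi$, the grand-canonical Hamiltonian is
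\begin{align}\label{H}
H=\int dX\left[\frac12\partial_X\psi^\da\partial_X\psi+(U-1)\psi^\da\psi+\frac\ve2\psi^\da\psi^\da\psi\psi\right],\qquad U(X)=\wG\delta(X),
\end{align}
where $[\psi(X),\psi^\da(Y)]=\delta(X-Y)$ and $\wG=G/\mu\xi$. The small parameter is $\ve=g/\mu\xi\simeq\sqrt\gamma$, with $\gamma=mg/\hbar^2n_0$. We write $\lambda=\ln(1/\ve)$. The gas is confined by two hard walls and is in its Gibbs state. Zero temperature means the limit $T\to0$ at fixed $L$.

The positive solution of the Gross--Pitaevskii equation $-\phi''/2+(U-1+\phi^2)\phi=0$ on the line is, for both signs of $\wG$ \cite{Petkovic,PR},
\begin{align}\label{phi}
\phi(X)=\frac{\eta+\tanh|X|}{1+\eta\tanh|X|},\qquad \eta=\frac{\nu-\wG}{2},\qquad \nu=\sqrt{4+\wG^2}.
\end{align}
It obeys $\phi'=1-\phi^2$ for $X>0$, and $1-\eta^2=\wG\eta$. The error bound uses only the property
\begin{align}\label{hyp}
c_0\le\phi\le1/c_0,\qquad|\phi'|\le1/c_0
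\end{align}
for some $c_0>0$. It therefore holds for every potential $U$ that admits such a profile.

Let $\nabla f=\phi\,\partial_X(f/\phi)$ and $\mathcal L_j=-\partial_X^2/2+U-1+j\phi^2$. Then $\mathcal L_1=\nabla^\da\nabla/2$. We also define $\rho=\psi^\da\psi$ and $\delta\rho=\rho-\phi^2/\ve$. Up to a constant, which we drop, $H$ is the sum over any partition of the system into intervals $J$ of
\begin{align}\label{HJ}
H_J=\frac12K_J+\frac\ve2\int_J:\!\delta\rho^2\!:,\qquad K_J=\int_J\nabla\psi^\da\nabla\psi .
\end{align}
Colons denote normal ordering. Smeared fields are written $\psi(f)=\int f\psi$ and $\delta\rho(f)=\int f\delta\rho$. The number of particles in $J$ is $N_J$, and $\delta N_J=\int_J\delta\rho$.

Let $|\alpha\rangle$ be the eigenstates of $H$, with energies $E_\alpha$ and Gibbs weights $p_\alpha$, and put $\omega_{\alpha\beta}=E_\beta-E_\alpha$. For operators $A$ and $B$ that remove one particle, we define
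\begin{align}\label{Lehmann}
\mathcal I_A(\Omega)=\sum_{\alpha\beta}(p_\alpha+p_\beta)|A_{\alpha\beta}|^2\delta(\Omega-\omega_{\alpha\beta}),\qquad
(A,B)_z=\sum_{\alpha\beta}(p_\alpha-p_\beta)\frac{A_{\alpha\beta}B_{\alpha\beta}^*}{z-\omega_{\alpha\beta}}.
\end{align}
The exact local spectral density is $n(x,\omega)=\mathcal I_{\psi(X)}(\Omega)/v$, where $\Omega=\hbar\omega/\mu$ and $v=\mu\xi/\hbar$. The exact retarded Green's function is $\mathcal G(X,z)=(\psi(X),\psi(X))_z$ with $\im z>0$.

Operator identities and inequalities are meant as quadratic forms on states of finite energy. At fixed $L$ and $\ve$, the particle number and the kinetic energy are bounded by multiples of $H$ plus a constant. The thermal averages below therefore converge, and they are continuous as $T\to0$. Throughout, $T\le T_0$ and $|z|\le z_0$, where $T_0,z_0\ge1$ are arbitrary but fixed. The letters $C$ and $c$ denote positive constants that depend only on $c_0$, $T_0$, and $z_0$.

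\section{Solution of the Bogoliubov--de Gennes equations}\label{bdg}

\subsection{Green's function}

The BdG Green's function is $\mathcal G_B(X,z)=u(X)$, where $u(Y)$ and $v(Y)$ are the decaying solution on the line of
\begin{align}\label{BdG}
(z-\mathcal L_2)u+\phi^2v=\delta(Y-X),\qquad(z+\mathcal L_2)v-\phi^2u=0.
\end{align}
For $S=u+v$ and $D=u-v$, the left-hand sides combine into $zS-\mathcal L_3D$ and $zD-\mathcal L_1S$. Eliminating $D$ leaves the operator $\mathcal M=z^2\mathcal L_3^{-1}-\mathcal L_1$. Since $\mathcal L_3=\mathcal L_1+2\phi^2$, we have $\mathcal L_1+\mathcal L_3^{-1}\ge c(1+\mathcal L_1)$. Hence
\begin{align}
\im\big[z^*\langle S,\mathcal MS\rangle\big]=\im z\,\langle S,(\mathcal L_1+|z|^2\mathcal L_3^{-1})S\rangle\ge c|z|^2\,\im z\,\|S\|_{H^1}^2 .
\end{align}
By the Lax--Milgram theorem, the operator in \eq{BdG} has an inverse from the Sobolev space $H^{-1}$ to $H^1$, of norm at most $C/(\im z)^2$. Conjugation by $e^{\kappa|Y-X|}$ changes the operator by $O(\kappa)$. It thus preserves invertibility for $\kappa=c(\im z)^2$, which is the Combes--Thomas argument \cite{CT}. We obtain
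\begin{align}\label{decay}
|u(Y)|+|v(Y)|\le C(\im z)^{-2}e^{-c(\im z)^2|Y-X|}.
\end{align}
By \eq{BdG}, the same bound holds for $u'$, $v'$, and $\mathcal L_1v$.

\subsection{Even and odd modes}

We now specialize to \eq{phi}. For $X>0$, the source-free equations have the solutions \cite{Kovrizhin}
\begin{align}\label{SD}
S_\kappa=(2\phi+\kappa)e^{-\kappa X},\qquad zD_\kappa=\kappa(1-\phi^2)e^{-\kappa X}-\frac{\kappa^2}{2}S_\kappa,\qquad z^2=\frac{\kappa^4}4-\kappa^2 .
\end{align}
Verifying them requires only $\phi'=1-\phi^2$, so the sign of $\wG$ plays no role. At real $z=\Omega\neq0$ the bounded solutions have $\kappa=\pm ik$ and $\kappa=q$, where
\begin{align}
k=\sqrt2\,\big(\sqrt{1+\Omega^2}-1\big)^{1/2},\qquad q=\sqrt{4+k^2}.
\end{align}
Their first components are
\begin{align}
u_\kappa(X)=\frac{e^{-\kappa X}}{2\Omega}\left[(2\phi+\kappa)\left(\Omega-\frac{\kappa^2}2\right)+\kappa(1-\phi^2)\right].
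\end{align}

An even mode satisfies $S'=\wG S$ and $D'=\wG D$ at $X=0^+$. At that point \eq{SD} gives
\begin{align}\label{evenbc}
S_\kappa'-\wG S_\kappa=-\kappa(\kappa+\nu),\qquad z(D_\kappa'-\wG D_\kappa)=\kappa(\kappa+\nu)\left(\frac{\kappa^2}2-1+\eta^2\right).
\end{align}
The ratio of these two expressions is even in $\kappa$. Both conditions are therefore met without the evanescent wave:
\begin{align}\label{ue}
u_e(X)=\frac{\re[(\nu+ik)\,u_{-ik}(X)]}{\sqrt{\nu^2+k^2}}.
\end{align}

An odd mode satisfies $S=D=0$ at the origin. Define
\begin{align}\label{A}
A=(k^2+2)(2\eta+q)(k-2i\eta)+2\eta(1-\eta^2)(k+iq).
\end{align}
For the solution with $\kappa=q$, the pair $(S,\ \Omega D-k^2S/2)$ at $X=0$ equals $(2\eta+q,\ \im A/2\eta)$. For the real part of $A$ times the solution with $\kappa=-ik$, it equals the same pair multiplied by $2\eta k(1-\eta^2)$. Thus
\begin{align}\label{uo}
u_o(X)=\frac{\re[A\,u_{-ik}(X)]-2\eta k(1-\eta^2)\,u_q(X)}{|A|}.
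\end{align}
The same computation shows that $A=0$ would force $\eta=1$, where \eq{A} is nonzero. So $A$ never vanishes.

\subsection{Spectral density}

Let $z=\Omega+i0$ with $\Omega>0$. As $Y\to\pm\infty$, the solution of \eq{BdG} approaches $c_\pm$ times the solution with $\kappa=-ik$, taken at $|Y|$. This wave carries the flux $\mathcal J=\im(u^*u'+v^*v')=2k\sqrt{1+\Omega^2}$. Green's identity between the solution and its complex conjugate gives
\begin{align}\label{flux}
-\im u(X)=\tfrac12\mathcal J\left(|c_+|^2+|c_-|^2\right).
\end{align}
Without the source, the same identity forces $c_\pm=0$. The remaining evanescent wave satisfies neither the even nor the odd boundary conditions. The matching problem is therefore uniquely solvable, and $\mathcal G_B$ is continuous up to the real axis at $\Omega\neq0$.

Green's identity with the two real modes gives $|c_+\pm c_-|=2|u_{e,o}(|X|)|/\mathcal J$. For $\Omega<0$ the wave is replaced by its conjugate, and \eq{flux} changes sign. The quantity $I=-\pi^{-1}\coth(\Omega/2T)\,\im\mathcal G_B$ is thus
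\begin{align}\label{I}
I(X,\Omega)=\coth\!\left(\frac{|\Omega|}{2T}\right)\frac{u_e^2(|X|)+u_o^2(|X|)}{2\pi k\sqrt{1+\Omega^2}} .
\end{align}
This expression holds for both signs of $\Omega$ and of $\wG$. For $\wG>0$ it is the function of Ref.~\cite{Petkovic}, written in the parity basis.

\section{Local spectral density}\label{lsd}

\subsection{Error bound}

Our main result is the following.

\emph{Let $\ve$ be sufficiently small, $0\le T\le T_0$, $|z|\le z_0$, and $\im z\ge\ve$. Put $s=\lambda/(\im z)^2$. If the distance from $X$ to each wall is at least $Cs$, then}
\begin{align}\label{main}
|\mathcal G(X,z)-\mathcal G_B(X,z)|\le C\sqrt\ve\,s^{\,p}.
\end{align}
\emph{Here $p$ is an absolute constant. Neither $C$ nor the required smallness of $\ve$ depends on $L$, $X$, or $T$.}

At fixed $z$, the error is $\gamma^{1/4}$ times a power of $\ln(1/\gamma)$. It still tends to zero when the resolution $\im z$ is a small positive power of $\gamma$.

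In the proof we move the origin to the point of observation, which is allowed because only \eq{hyp} is used. We work in the window $W=[-\ell,\ell]$, where the integer $\ell$ is a large multiple of $s$, rounded up. The symbol $\lesssim$ denotes an inequality up to a factor $Cs^p$.

\subsection{Local energy}

Divide $W$ into unit intervals $J$, and define
\begin{align}
\Q_J=1+K_J+\ve\,\delta N_J^2,\qquad\Q=\sum_{J\subset W}\Q_J,\qquad\|\Psi\|_\Q^2=\langle\Psi,\Q\Psi\rangle .
\end{align}
We need three properties of $\Q$. First, it controls the density fluctuations (Appendix~\ref{appA}). For bounded $w$ supported in $W$,
\begin{align}\label{fluct}
\ve\|\delta\rho(w)\Psi\|\lesssim\sqrt\ve\,\|w\|_\infty\|\Psi\|_\Q .
\end{align}
Second, it costs little free energy, however long the system is (Appendix~\ref{appB}):
\begin{align}\label{Gibbs}
\mathrm{Tr}\,e^{-(H-c\Q)/T}\le e^{\Delta/T}\,\mathrm{Tr}\,e^{-H/T},\qquad\Delta=C\lambda\ell .
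\end{align}
By the Gibbs variational principle, $\langle\Q\rangle\le\Delta/c\lesssim1$. Third, it controls spectral densities (Appendix~\ref{appC}). If $R$ removes one particle, then
\begin{align}\label{star}
|\langle\Phi,R\Psi\rangle|\le\|\Phi\|_\Q\|\Psi\|_\Q\ \text{ for all }\Phi,\Psi\qquad\Longrightarrow\qquad\|R\|_*^2\equiv\int d\Omega\,\frac{\mathcal I_R(\Omega)}{1+|\Omega|}\lesssim1 .
\end{align}
We call $R$ \emph{small} if $|\langle\Phi,R\Psi\rangle|\lesssim\sqrt\ve\|\Phi\|_\Q\|\Psi\|_\Q$. A small operator has $\|R\|_*\lesssim\sqrt\ve$.

\subsection{Equations of motion}

Choose a smooth $\zeta\ge0$ supported in $(0,1)$ with $\int\zeta\phi=1$, and put $a=\psi(\zeta)$. Integrating $\partial_X(\psi/\phi)$ from the support of $\zeta$ to $X$ gives
\begin{align}\label{split}
\psi(X)=\phi(X)\,a+b(X),\qquad b(X)=\int dY\,\mathcal K_Y(X)\nabla\psi(Y).
\end{align}
The kernel is bounded, and $Y$ ranges over the smallest interval containing $X$ and $(0,1)$. In particular, $\|b(X)\Psi\|\lesssim\|\Psi\|_\Q$ for $X\in W$.

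The exact equation of motion is $[\psi,H]=\mathcal L_1\psi+\ve\,\delta\rho\,\psi$. We insert \eq{split} in the last factor and define $\Theta(h)=\ve\,\delta\rho(h)\,a$. This yields
\begin{align}\label{eom1}
[\psi(f),H]=\psi(\mathcal L_1f)+\Theta(\phi f)+\ve\int dY\,\delta\rho(f\mathcal K_Y)\nabla\psi(Y).
\end{align}
For $f$ supported in $W$ with $|f|\lesssim1$, the last term is small. To see this, let $\delta\rho$ act to the left and use \eq{fluct}.

Next we need the equation of motion of $\Theta$. For real $h$ we replace $\Theta$ by
\begin{align}
\widetilde\Theta(h)=-i(V-1)a,\qquad V=e^{i\ve\delta\rho(h)},
\end{align}
which is better behaved in rare states with many particles. For complex $h$ we set $\widetilde\Theta(h)=\widetilde\Theta(\re h)+i\widetilde\Theta(\im h)$. Let $h$ be supported in $W$ with $|h|,|h'|,|h''|\lesssim1$. Appendix~\ref{appD} shows that $\widetilde\Theta(h)-\Theta(h)$ is small, and that
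\begin{gather}
[\widetilde\Theta(h),H]=2\psi(\mathcal L_1\phi h)-\Theta(\phi^{-1}\mathcal L_1\phi h)+\text{small},\label{eom2}\\
\big|\langle[\widetilde\Theta(h),\psi^\da(0)]\rangle-\phi(0)h(0)\big|\lesssim\sqrt\ve .\label{comm}
\end{gather}
Equations (\ref{eom1}) and (\ref{eom2}) close up to small terms. Every operator in them removes exactly one particle, so no symmetry has been broken.

\subsection{Evaluation of the Green's function}

Let $u$ and $v$ solve \eq{BdG} with the source at the origin. Let $\chi$ be a smooth cutoff, equal to one for $|Y|\le\ell-2$ and to zero for $|Y|\ge\ell-1$. Define
\begin{align}
\Xi=\psi(f)+\widetilde\Theta(h),\qquad f=\chi(u-v),\qquad h=\chi v/\phi .
\end{align}
From Eqs.~(\ref{eom1}) and (\ref{eom2}),
\begin{align}
z\Xi-[\Xi,H]=\psi\big((z-\mathcal L_1)f-2\mathcal L_1\phi h\big)+\Theta\big(\phi^{-1}(z+\mathcal L_1)\phi h-\phi f\big)+\text{small}.
\end{align}
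For $\chi=1$, \eq{BdG} says that the first argument is $\delta(Y)$ and the second is zero. By \eq{decay} and the choice of $\ell$, the cutoff changes each argument by at most $\ve$. These changes give small operators, since $\|\ve N_W\Psi\|\lesssim\|\Psi\|_\Q$ and $\ve N_W\lesssim\Q$. Therefore
\begin{align}
z\Xi-[\Xi,H]=\psi(0)+R,
\end{align}
where $R$ is small and contains only fields at $|Y|\le\ell-1$. Taking matrix elements and inserting them in \eq{Lehmann}, we find the exact relation
\begin{align}\label{exact}
\mathcal G(0,z)=\langle[\Xi,\psi^\da(0)]\rangle-(R,\psi(0))_z .
\end{align}
By \eq{comm}, the first term equals $f(0)+\phi(0)h(0)=u(0)=\mathcal G_B(0,z)$, with an error $\lesssim\sqrt\ve$.

The second term needs care, because $\psi(0)$ is of order $\ve^{-1/2}$. We use \eq{split} again, now with a function $\zeta_1$ supported in $(\ell-1,\ell)$, and write $\psi(0)=\phi(0)a_1+b_1$. Equation (\ref{star}) gives $\|b_1\|_*\lesssim1$. Since $1+|\omega|\lesssim|z-\omega|$, the Cauchy--Schwarz inequality gives
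\begin{align}
|(R,b_1)_z|\lesssim\|R\|_*\|b_1\|_*\lesssim\sqrt\ve .
\end{align}
For the large part $a_1$, we insert $1/(z-\omega)=1/z+\omega/[z(z-\omega)]$ in \eq{Lehmann}. The first term gives $\langle[R,a_1^\da]\rangle/z$. This vanishes, because the two operators act in disjoint regions. The second term is bounded by the Cauchy--Schwarz inequality and the sum rule
\begin{align}\label{sumrule}
\sum_{\alpha\beta}(p_\alpha-p_\beta)\,\omega_{\alpha\beta}|(a_1)_{\alpha\beta}|^2=\langle[[a_1,H],a_1^\da]\rangle=\int\Big[\tfrac12(\nabla\zeta_1)^2+\big(2\ve\langle\rho\rangle-\phi^2\big)\zeta_1^2\Big]\lesssim1,
\end{align}
in which every term of the sum is nonnegative. We get $|(R,a_1)_z|\lesssim\|R\|_*\lesssim\sqrt\ve$. This proves \eq{main}.

\subsection{Real frequencies}

Return to the single impurity, and fix $\wG$, $X$, and $T$. Let $\ve\to0$ with the walls at $\pm L/2$ and $L/(\xi\lambda)\to\infty$. The length may grow arbitrarily fast, or be sent to infinity first. From \eq{Lehmann},
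\begin{align}
-\im[z\,\mathcal G(X,z)]=\int d\Omega\,\frac{\im z}{|z-\Omega|^2}\,\Omega\tanh\!\left(\frac\Omega{2T}\right)\mathcal I_{\psi(X)}(\Omega).
\end{align}
This is the Poisson integral of a positive measure, and by \eq{main} it converges at every $z$. By the Herglotz representation theorem, the measures converge when tested against continuous functions of compact support. The limit at $\Omega\ne0$ is fixed by the boundary values of $\mathcal G_B$. Hence
\begin{align}\label{lim1}
\int d\Omega\,F(\Omega)\,\mathcal I_{\psi(X)}(\Omega)\to\int d\Omega\,F(\Omega)\,I(X,\Omega)
\end{align}
for every continuous $F$ of compact support that vanishes near $\Omega=0$.

Near $\Omega=0$ we use \eq{split} and fix $\Omega_0>0$. The total weight of $\mathcal I_a$ is $2\langle a^\da a\rangle+\int\zeta^2=[2+o(1)]/\ve$, by \eq{aa}. Its weight at $|\Omega|>\Omega_0$ is at most a constant times a power of $\lambda$, by \eq{sumrule} applied to $a$. By \eq{star}, the same is true of the weight of $\mathcal I_{b(X)}$ at $|\Omega|\le\Omega_0$. The triangle inequality gives
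\begin{align}\label{lim2}
\ve\int_{-\Omega_0}^{\Omega_0}d\Omega\,\mathcal I_{\psi(X)}(\Omega)\to2\phi^2(X).
\end{align}
Equations (\ref{lim1}) and (\ref{lim2}) are the two terms of \eq{old}, with $n_0=\mu/g$. The central peak thus carries twice the local density even when there is no condensate.

\section{Strongly attractive impurity}\label{attr}

Condition (\ref{hyp}) holds for every finite $\wG<0$. The impurity then binds $\ve^{-1}\int(\phi^2-1)=2(\eta-1)/\ve$ bosons, and \eq{I} remains the weak-coupling limit. In this section $\gamma\to0$ is taken before $|\wG|\to\infty$.

Only the even mode contributes at the impurity. Using $\eta\nu=1+\eta^2$ in \eq{ue}, we find for arbitrary $\wG$
\begin{align}\label{I0}
I(0,\Omega)=\coth\!\left(\frac{|\Omega|}{2T}\right)\frac{\big(\sqrt{1+\Omega^2}+\Omega+\eta^2\big)^2}{2\pi k\sqrt{1+\Omega^2}\,\big(\wG^2+4+k^2\big)} .
\end{align}
For $-\wG\gg1$ we have $\eta\simeq|\wG|$. In the range $|\Omega|\ll\wG^2$, \eq{I0} becomes
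\begin{align}
I(0,\Omega)\simeq\coth\!\left(\frac{|\Omega|}{2T}\right)\frac{\wG^2}{2\pi k\sqrt{1+\Omega^2}} .
\end{align}
This is even in $\Omega$, also far above the chemical potential. At $T=0$ and $1\ll|\Omega|\ll\wG^2$, it equals $\wG^2/(2\sqrt2\,\pi|\Omega|^{3/2})$. The exponents $-1/2$ for particles and $-5/2$ for holes, found in Ref.~\cite{Petkovic}, appear only at $|\Omega|\gg\wG^2$.

Far from the impurity, \eq{I} reduces to the form obtained in Ref.~\cite{Petkovic},
\begin{align}
I(X,\Omega)=I^{\rm hom}(\Omega)\left\{1+\re\left[r\,\frac{2-ik}{2+ik}\,e^{2ik|X|}\right]\right\},\qquad r=\frac12\left(\frac{\nu+ik}{\nu-ik}+\frac A{A^*}\right),
\end{align}
where $I^{\rm hom}$ is the value at $\wG=0$. For $\wG\to+\infty$, the reflection amplitude $r$ tends to one. For $\wG\to-\infty$ we instead have $A\propto k+iq$, so that
\begin{align}
r\to\frac k{k-iq},\qquad|r|^2\to\frac{k^2}{2k^2+4}<\frac12 .
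\end{align}
Infinite attraction therefore does not cut the gas. In this limit the relative amplitude of the spatial oscillations stays below $1/\sqrt2$.

\section{Summary}\label{summary}

We have shown that the BdG result for the local spectral density does not depend on global phase coherence. The exact Green's function obeys \eq{main} uniformly in the system size. The spectral density converges to \eq{old}, with $I$ given by \eq{I}, for every finite impurity coupling of either sign. Strong attraction produces a symmetric $|\omega|^{-3/2}$ regime at the impurity and leaves the gas partly transparent.

The result has three limitations. First, the constants are not uniform as $|\wG|$ or $T_0$ grows. The infinite barrier and temperatures that grow as $\gamma\to0$ are therefore not covered. Second, we have not optimized $p$ or the power of $\gamma$. Third, the bound does not resolve the interior of the central peak. There Luttinger liquid theory predicts thermal broadening and, at $T=0$, an anomalous power law \cite{Haldane,Cazalilla,Petkovic}.

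\appendix

\section{Density fluctuations and a lower bound on the energy}\label{appA}

Let $J$ be an interval of length $|J|$, and let $N_+$ count the particles in $J$ in modes orthogonal to $\phi$. The Poincar\'e inequality gives $N_+\le C|J|^2K_J$. Let $\hat w$ be the second quantization of a bounded operator $w$ on $L^2(J)$. If $\langle\phi,w\phi\rangle=0$, each term of $\hat w$ contains at least one orthogonal mode. Therefore
\begin{align}\label{perp}
\|\hat w\Psi\|^2\le C\|w\|^2\langle N_J(N_++1)\rangle .
\end{align}
For $|J|\ge1$ we also have
\begin{align}\label{NN}
\ve N_J(N_++1)\le C|J|^3\Q_J .
\end{align}
If $\ve N_J\le2\int_J\phi^2$, this follows from the Poincar\'e inequality. Otherwise it follows from $N_++1\le2N_J\le4\delta N_J$. A general $w$ is a multiple of the identity plus an operator with $\langle\phi,w\phi\rangle=0$. Hence
\begin{align}\label{general}
\ve\big\|\big(\hat w-\langle\phi,w\phi\rangle/\ve\big)\Psi\big\|^2\le C|J|^3\|w\|^2\langle\Q_J\rangle .
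\end{align}
Take $J=W$ and note that $\Q_W\le2\ell\Q$. Multiplication operators $w$ then give \eq{fluct}, and $w=|\zeta\rangle\langle\zeta|$ gives
\begin{align}\label{aa}
\|(\ve a^\da a-1)\Psi\|\lesssim\sqrt\ve\,\|\Psi\|_\Q .
\end{align}

We next prove that, for $1\le|J|\le2$ and with free ends,
\begin{align}\label{coercive}
H_J\ge c\Q_J-C .
\end{align}
Fix $N_J=N$. Divide $J$ into $\lceil C_1(1+\ve N)\rceil$ equal cells of length $r$, where $C_1$ is large. Dropping the continuity conditions between cells, we may also fix the particle number $N_i$ in each cell $i$.

In a cell, write $\delta\rho/\phi^2$ as its average with weight $\phi^4$ plus an integral of its derivative. This gives
\begin{align}\label{cell}
\int_i:\!\delta\rho^2\!:\;=\frac{:\!\big(\int_i\phi^2\delta\rho\big)^2\!:}{\int_i\phi^4}+\int_i\frac{dY}{\phi^2(Y)}\Big[\psi^\da(Y)\rho(w_Y)\nabla\psi(Y)+\text{h.c.}\Big].
\end{align}
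Here $w_Y(X)=\phi^2(X)[\theta(X-Y)-P_Y]$ inside the cell, $\theta$ is the step function, and $P_Y\in[0,1]$ is fixed by $\int_iw_Y\phi^2=0$.

By \eq{perp}, $\int_idY\|\rho(w_Y)\psi(Y)\Psi\|^2\le CN_i^2\langle N_++1\rangle$. The last term of \eq{cell} thus changes the energy by at most
\begin{align}
C\ve N_i\big(r\langle K_i\rangle+\langle K_i\rangle^{1/2}\big)\le\tfrac14\langle K_i\rangle+C\ve^2N_i^2 .
\end{align}
Removing the normal ordering in the first term costs an energy of at most $C\ve N_i/r$. Summing over cells with the Cauchy--Schwarz inequality, we get
\begin{align}
H_J\ge\tfrac14K_J+c\ve\Big(\int_J\phi^2\delta\rho\Big)^2-C(1+\ve N)^2 .
\end{align}
If $\ve N$ exceeds a large constant, then $\int_J\phi^2\delta\rho\ge cN$ and $|\delta N_J|\le N$. Equation (\ref{coercive}) follows for small $\ve$. Otherwise the last term is bounded, and \eq{perp} gives $\ve\delta N_J^2\le C\ve(\int_J\phi^2\delta\rho)^2+C(1+K_J)$. Equation (\ref{coercive}) follows again.

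Finally, $\Q_J$ is diagonal in the occupation numbers of the eigenmodes of $K_J$. In $\mathrm{Tr}\,e^{-c\Q_J/T}$, the sum over the occupation of the zero mode is at most $C\ve^{-1/2}$. The other modes have energies at least $ci^2$, $i\ge1$, and contribute a bounded factor. Hence
\begin{align}\label{freeJ}
-T\ln\mathrm{Tr}\,e^{-tH_J/T}\ge-C\lambda,\qquad\tfrac12\le t\le1 .
\end{align}

\section{Free-energy cost of a cut}\label{appB}

Here we prove \eq{Gibbs}. Local bounds have been deduced from the approximate additivity of the free energy for classical Coulomb gases \cite{AS}. For bosons, one must also match the phases of the pieces.

Consider the part of the system between the origin and the right wall, located at $L_+$. Let $d=\psi-\phi/\sqrt\ve$. Call a state \emph{pinned} if $\langle d^\da d\rangle$ vanishes at the origin. Let $F^{\rm pin}$ be the infimum of $\langle H\rangle-T\mathcal S$ over pinned states, where $\mathcal S$ is the entropy. For integer $j\ge0$, let $F_j$ be the free energy of $[j,L_+]$ with a free end at $j$. We will bound $\mathcal D_j=F^{\rm pin}-F_j$.

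Let $\Gamma$ be the Gibbs state on $[j,L_+]$, let $J=[j,j+1]$, and let $\mathcal E_j=\langle H_J\rangle_\Gamma$. Replacing $H_J$ by $H_J/2$ gives a free energy of at most $F_j-\mathcal E_j/2$, by the variational principle. A cut at $j+1$ only lowers it. With \eq{freeJ}, this yields
\begin{align}\label{up}
\mathcal E_j\le2(F_j-F_{j+1})+C\lambda=2(\mathcal D_{j+1}-\mathcal D_j)+C\lambda .
\end{align}
We now turn $\Gamma$ into a pinned state. Write $\mathcal E=\mathcal E_j+C$, with $C$ so large that $\mathcal E\ge1$ and $\langle\Q_J\rangle_\Gamma\le C\mathcal E$.

\emph{Fixing the phase.} Let $a_J=\psi(\zeta_J)$, where $\zeta_J\ge0$ is smooth, normalized in $L^2$, and supported inside $J$. Let $\Pi_y$ project this mode on the coherent state $a_J=y$. The state after a heterodyne measurement is
\begin{align}\label{het}
\bar\Gamma=\int\frac{d^2y}{\pi}\,\Pi_y\Gamma\,\Pi_y .
\end{align}
The same map results from shifting $a_J$ by a complex Gaussian variable of unit variance, as one checks on coherent states. By concavity, $\mathcal S(\bar\Gamma)\ge\mathcal S(\Gamma)$. The energy changes only in $J$, by
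\begin{align}
\int\Big[\tfrac12(\nabla\zeta_J)^2+\big(2\ve\langle\rho\rangle-\phi^2\big)\zeta_J^2+\ve\zeta_J^4\Big]\le C\mathcal E .
\end{align}

Let $M=\lceil\ve^{-1/2}\rceil$. Let $\Gamma_0$ be $M$ times the part of the integral (\ref{het}) with $|\arg y|<\pi/M$. Since $\Gamma$ is invariant under global phase rotations, $\bar\Gamma$ is the equal mixture of $M$ rotated copies of $\Gamma_0$. The two states therefore have the same $\langle H\rangle$, $\langle H_J\rangle$, and $\langle\Q_J\rangle$, and
\begin{align}
\mathcal S(\Gamma_0)\ge\mathcal S(\bar\Gamma)-\ln M .
\end{align}

Put $y_0=\ve^{-1/2}\int\zeta_J\phi$. For the retained outcomes,
\begin{align}
|y-y_0|^2\le\frac{2(|y|^2-y_0^2)^2}{y_0^2}+\frac{2\pi^2y_0^2}{M^2}.
\end{align}
The mean of $(|y|^2-y_0^2)^2$ is at most $\langle(a_J^\da a_J-y_0^2)^2\rangle_{\Gamma_0}$. By Eqs.~(\ref{general}) and (\ref{coercive}), this is at most $C\mathcal E/\ve$. Thus $\langle(a_J-y_0)^\da(a_J-y_0)\rangle_{\Gamma_0}\le C\mathcal E$. As in \eq{split}, $d(X)$ is a bounded multiple of $a_J-y_0$ plus an integral of $\nabla\psi=\nabla d$. Consequently
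\begin{align}\label{B}
\langle\mathcal B\rangle_{\Gamma_0}\le C\mathcal E,\qquad\mathcal B=1+\int_J\big(\nabla d^\da\nabla d+d^\da d\big).
\end{align}

\emph{Energy in terms of $d$.} Equation (\ref{HJ}) reads
\begin{align}
H_J=\int_J\Big[\tfrac12\nabla d^\da\nabla d+\phi^2d^\da d+\big(\tfrac12\phi^2d^2+\sqrt\ve\,\phi\,d^\da d^2+\text{h.c.}\big)\Big]+\tfrac12\mathcal V,\qquad\mathcal V=\ve\int_Jd^{\da2}d^2 .
\end{align}
Let $f_i$ be the real orthonormal eigenfunctions of $1+\nabla^\da\nabla$ on $J$, with eigenvalues $\nu_i$. Then $\int\phi^2d^2=\sum_id(\phi^2f_i)d(f_i)$. Since $\sum_i\nu_i^{-1}\le C$, the Cauchy--Schwarz inequality with weights $\nu_i$ bounds the expectation of this term by $C\langle\mathcal B\rangle$. The cubic terms are bounded by $\mathcal V/4+C\mathcal B$. Hence
\begin{align}\label{twosided}
\tfrac14\mathcal V-C\mathcal B\le H_J\le\mathcal V+C\mathcal B .
\end{align}
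In particular, $\langle\mathcal V\rangle_{\Gamma_0}\le C\mathcal E$.

\emph{Removing the fluctuations at the end.} Mix $d$ with an auxiliary vacuum field on $J$ by a beam splitter. Its smooth mixing angle $\vartheta(X)$ equals $\pi/2$ at $X=j$ and vanishes for $X\ge j+1$. This is localization in Fock space \cite{Lewin}. In normal-ordered averages, the transmitted state $\Gamma_1$ has $d$ replaced by $d\cos\vartheta$, and the discarded state $\Gamma_2$ has $d$ replaced by $d\sin\vartheta$.

Both states obey \eq{B} with a larger constant, and $\langle\mathcal V\rangle$ does not increase. By \eq{twosided}, $\langle H_J\rangle_{\Gamma_1}\le C\mathcal E$. The energy outside $J$ is unchanged. Subadditivity gives $\mathcal S(\Gamma_1)\ge\mathcal S(\Gamma_0)-\mathcal S(\Gamma_2)$, and the variational principle gives
\begin{align}
T\mathcal S(\Gamma_2)\le\langle\mathcal B\rangle_{\Gamma_2}+T\ln\mathrm{Tr}\,e^{-\mathcal B/T}\le C\mathcal E .
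\end{align}
In $\Gamma_1$, the wave functions of the $d$ particles vanish at $X=j$. We can thus extend it to $[0,j]$ by the vacuum of $d$, which has zero energy and entropy. The resulting state is pinned, and it shows that
\begin{align}\label{down}
\mathcal D_j\le C_2\mathcal E_j+C\lambda .
\end{align}

\emph{Iteration.} Equations (\ref{up}) and (\ref{down}) combine, as in Widman's hole-filling argument \cite{Widman}, into
\begin{align}
\mathcal D_j\le\frac{2C_2}{1+2C_2}\,\mathcal D_{j+1}+C\lambda .
\end{align}
At $j=\lfloor L_+\rfloor-1$ we have $\mathcal D_j\le C/\ve$. Indeed, $F_j\ge-C\lambda$ by \eq{freeJ}, and the coherent state $\phi/\sqrt\ve$, cut off near the wall, gives $F^{\rm pin}\le C/\ve$. The factor multiplying $\mathcal D_{j+1}$ is less than one. Hence $\mathcal D_\ell\le C\lambda$ as soon as $L_+-\ell\ge C\lambda$, however large $L_+$ is.

The same holds on the left of the origin. The product of two pinned states is an admissible state of the whole system. The free energy of $H$ is therefore at most $F_\ell^{\rm left}+F_\ell^{\rm right}+C\lambda$.

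On the other hand, \eq{coercive} gives $H-c\Q\ge H-H_W/2-C\ell$ for a suitable $c$. Cut at all integers in $W$ and use \eq{freeJ}. The free energy of $H-c\Q$ is then at least $F_\ell^{\rm left}+F_\ell^{\rm right}-C\lambda\ell$. Together, the two bounds give \eq{Gibbs}.

\section{From the free energy to spectral densities}\label{appC}

Second moments were bounded by means of perturbed Gibbs states in Refs.~\cite{LNR,DNN}. We need a version that is uniform as $T\to0$. We obtain it by applying the perturbation only during an imaginary time $\tau=1/T_0\le1/T$.

Under the hypothesis of \eq{star}, the Hermitian form $O=(R+R^\da)/2$ obeys $\pm O\le\Q$. Restrict $H$ and $O$ to the span of finitely many eigenstates of $H$. With $Z$ the full partition function, consider the entire function
\begin{align}
\mathcal F(t)=Z^{-1}\,\mathrm{Tr}\big[e^{-(1/T-\tau)H}e^{-\tau(H-tO)}\big].
\end{align}
For any matrix $B$ and any Schatten norm, $\|e^B\|\le\|e^{(B+B^\da)/2}\|$ \cite{Bhatia}. Together with H\"older's inequality, this gives
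\begin{align}
|\mathcal F(t)|\le\big[Z^{-1}\mathrm{Tr}\,e^{-(H-O\,\re t)/T}\big]^{\tau T}\le e^{\tau\Delta|t|/c},\qquad|t|\le c .
\end{align}
The last step uses \eq{Gibbs} at $\re t=\pm c$, the min-max principle, and the convexity of the logarithm of the trace in $\re t$. Cauchy's estimate on the circle $|t|=c/(1+\tau\Delta)$ yields $|\mathcal F''(0)|\le C(1+\Delta)^2$. On the other hand,
\begin{align}
\mathcal F''(0)=2\sum_{\alpha\beta}p_\alpha|O_{\alpha\beta}|^2\int_0^\tau d\tau'\,(\tau-\tau')e^{-\tau'\omega_{\alpha\beta}}\ge c\sum_{\alpha\beta}\frac{p_\alpha|O_{\alpha\beta}|^2}{1+|\omega_{\alpha\beta}|}.
\end{align}
All terms are nonnegative, so the restriction to finitely many states can be removed. Because $R$ removes one particle, $4|O_{\alpha\beta}|^2=|R_{\alpha\beta}|^2+|R_{\beta\alpha}|^2$. The last sum is therefore $\|R\|_*^2/4$, which proves \eq{star}.

\section{Remainders in the equation of motion}\label{appD}

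Let $h$ be real. The unitary $V$ is a gauge transformation, $V^\da\psi V=e^{i\ve h}\psi$. It commutes with every $N_J$, and $V^\da K_WV\le2K_W+2\ve^2\rho(h'^2)$. Thus $V$ and $V^\da$ have norm $\lesssim1$ with respect to $\|\cdot\|_\Q$, and $V$ times a small operator is small.

Let $F$ be a function of $\delta\rho(h)$ with $|F|\le2\min\{1,\ve|\delta\rho(h)|\}$. From \eq{fluct} and $N_W\lesssim\ve^{-1}+\ve\delta N_W^2$,
\begin{align}\label{Fb}
\|F^\da\Phi\|\lesssim\sqrt\ve\|\Phi\|_\Q,\qquad\|a^\da F^\da\Phi\|^2\le C\langle(N_W+1)|F|^2\rangle\lesssim\|\Phi\|_\Q^2 .
\end{align}
Let $w$ be supported in $W$ with $|w|\lesssim1$. The first bound shows that $F\int w\nabla\psi$ is small. Since $\Theta(w)=\ve a\,\delta\rho(w)-\ve\psi(w\zeta)$, the second bound and \eq{fluct} show that $F\Theta(w)$ is small. Now $\widetilde\Theta(h)-\Theta(h)=F\Theta(h)$, where $F=(e^{iy}-1)/(iy)-1$ and $y=\ve\delta\rho(h)$. This difference is therefore small.

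To derive \eq{eom2}, we use
\begin{align}
V^\da HV=H+\ve\,\mathcal C+\tfrac12\ve^2\rho(h'^2),\qquad i\,\mathcal C=\tfrac12\int h'\big(\psi^\da\nabla\psi-\text{h.c.}\big)=\int h'\psi^\da\nabla\psi-\delta\rho(\phi^{-1}\mathcal L_1\phi h).
\end{align}
The last equality follows by partial integration from $\psi^\da\nabla\psi+\text{h.c.}=\phi^2(\delta\rho/\phi^2)'$. Let $\Lambda$ denote the two explicit terms in \eq{eom2}, that is, $\Lambda=\int\phi h'\nabla\psi-\Theta(\phi^{-1}\mathcal L_1\phi h)$. Then, exactly,
\begin{align}\label{rem}
[\widetilde\Theta(h),H]-\Lambda=(V-1)\Lambda-i(V-1)[a,H]+\frac i2\ve^2V\rho(h'^2)\,a+V\int h'\big(\ve\psi^\da a-\phi\big)\nabla\psi .
\end{align}

By \eq{eom1}, $[a,H]=\frac12\int\nabla\zeta\,\nabla\psi+\Theta(\phi\zeta)+\text{small}$. The first two terms of \eq{rem} are thus small by the preceding argument with $F=V-1$. The third is small because $\|\ve N_W\Phi\|\lesssim\|\Phi\|_\Q$ and $\ve\|a\Psi\|\lesssim\sqrt\ve\|\Psi\|_\Q$. In the fourth, the bracket acts to the left as
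\begin{align}
\ve a^\da\psi(X)-\phi(X)=\phi(X)\big(\ve a^\da a-1\big)+\ve a^\da b(X).
\end{align}
The first part is bounded by \eq{aa}. For the second, note that $b$ is obtained from $\psi$ by the operator $1-|\phi\rangle\langle\zeta|$, which annihilates $\phi$. Hence $\int_Wb^\da b\lesssim N_+$, and \eq{NN} gives
\begin{align}
\ve^2\int_WdX\,\|a^\da b(X)\Phi\|^2\lesssim\ve^2\langle N_WN_+\rangle\lesssim\ve\|\Phi\|_\Q^2 .
\end{align}
The fourth term is therefore small as well, and \eq{eom2} follows.

It remains to prove \eq{comm}. Since $\zeta(0)=0$,
\begin{align}
[\widetilde\Theta(h),\psi^\da(0)]=\frac{1-e^{-i\ve h(0)}}{i\ve}\,V\big[\phi(0)\,\ve a^\da a+\ve\,b^\da(0)\,a\big].
\end{align}
The prefactor differs from $h(0)$ by $\lesssim\ve$. By Eqs.~(\ref{aa}) and (\ref{Fb}), $|\langle V\ve a^\da a\rangle-1|\lesssim\sqrt\ve\langle\Q\rangle$. Also $\ve|\langle Vb^\da(0)a\rangle|\lesssim\sqrt\ve\langle\Q\rangle$. Since $\langle\Q\rangle\lesssim1$, this gives \eq{comm}.

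\end{document}
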